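\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A short proof of the polynomial rate for estimating the Wiener density of corrupted functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random curves that are released after the addition of independent Wiener processes. Delaigle and Meister showed that a Fourier--Hermite series estimator of the density of the released curves has a polynomial rate of convergence. We give a short, self-contained proof of their theorem, for the same estimator and under the same assumptions. For a fixed underlying curve, the squared Fourier--Hermite coefficients of the density are proportional to the joint probabilities of independent Poisson variables. Jensen's inequality and a union bound then control the entire bias, without a sieve approximation or a Taylor remainder estimate.
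\end{abstract}

\noindent{\small\textit{Keywords:} convergence rates, Gaussian mixtures, Hermite polynomials, Poisson distribution, Wiener densities.}

\section{Introduction}\label{sec:intro}

The privacy of functional data can be protected by adding a Gaussian process before release; see Hall et al.~(2013). When a Wiener process is added to each of a sample of smooth curves starting at zero, the released curves have a density with respect to the law of the noise. Dabo-Niang~(2004) estimated such Wiener densities through the Fourier--Hermite expansion of Cameron and Martin~(1947), and obtained logarithmic rates. Delaigle and Meister~(2021), hereafter DM, truncated the expansion to $m$ coordinates and total degree $K$. Their main result, Theorem~4.2, is that the mean integrated squared error is then at most $n^{-\gamma+o(1)}$, where $\gamma$ describes how fast the coordinates of the curves decay. (We use the numbering of the arXiv version.)

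Most of the work in their proof, the only one we know of, concerns the bias, which is treated in two stages. First the density is replaced by an $m$-dimensional sieve approximation. This is identified as a conditional expectation, and its error is obtained from a conditional variance computation (their Lemma~3.1). Then the sieve approximation is compared with a Taylor polynomial, and the Lagrange remainder is bounded through exponentially weighted Gaussian moments of order $2K+2$ (their Lemma~6.1).

In this paper we replace both stages by one identity. By convexity it suffices to bound the bias for a fixed curve. For such a curve the squared bias is a bounded multiple of the probability that a sequence of independent Poisson variables falls outside the set of retained indices, and a union bound finishes the argument. Apart from elementary probability, we use only the Cameron--Martin formula, which defines the density, and the orthonormality of the Hermite polynomials. DM's lower bound and their result on cross-validation are separate theorems, which we do not revisit.

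The ingredients have appeared elsewhere. That the Hermite coefficients of a Gaussian mixture are moments of the mixing measure is well known; see for example Kunisky et al.~(2019, Section~2), Wu and Yang~(2020) and Diakonikolas and Kane~(2024, Lemma~4.17). The Poisson law of the squared coefficients is familiar in quantum optics as the photon distribution of a coherent state (Glauber,~1963). Bounds on the errors from truncating the degree and the basis of a chaos expansion are used for stochastic differential equations; see Huschto et al.~(2019), and Diaz-Lozano and Di~Nunno~(2025, Section~2.4), who express them through Malliavin derivatives. Our variance bound is that of DM and rests on the same addition formula, which we prove below. Our contribution is to combine convexity with the Poisson law, so that this formula yields the bias as well.

Section~\ref{sec:model} describes the model. Section~\ref{sec:method} recalls the estimator and states the Poisson identity. The risk bound and the convergence rate are given in Section~\ref{sec:theory}, and Section~\ref{sec:proofs} contains the proofs.

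\section{Model and data}\label{sec:model}

The observations are the curves
$$Y_i=X_i+\sigma W_i\,,\qquad i=1,\ldots,n\,,$$
on $[0,1]$. Here $\sigma>0$ is known, the $W_i$'s are standard Wiener processes, the $X_i$'s have a common unknown law $P_X$, and all $2n$ processes are independent. We write $X$, $Y$ and $V$ for generic copies of $X_i$, $Y_i$ and $\sigma W_i$, and $P_V$ for the law of $V$. The inner product and norm of $L_2([0,1])$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$, and the norm of $L_2(P_V)$ is $\|\cdot\|_{P_V}$. Our assumptions are those of DM.

\medskip
\noindent{\bf Assumption 1}\\
Almost surely, $X$ is twice continuously differentiable and $X(0)=0$.

\medskip
\noindent{\bf Assumption 2}\\
Almost surely, $\|X'\|_2\le C_{X,1}$, where $C_{X,1}\in(0,\infty)$ is a constant.

\medskip
Put $\rho=C_{X,1}^2/\sigma^2$. Throughout, $x$ denotes a fixed curve with the properties in these two assumptions, and $\lambda=\|x'\|_2^2/\sigma^2\le\rho$. By the theorem of Cameron and Martin~(1944), the law of $x+V$ has the $P_V$-density
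$$L_x(v)=\exp\Big\{\frac1{\sigma^2}\int_0^1x'(t)\,dv(t)-\frac\lambda2\Big\}\,.$$
The integral may be read as $x'(1)v(1)-\langle x'',v\rangle$, so $L_x(v)$ is jointly measurable. As $\sigma^{-2}\int_0^1x'\,dV\sim N(0,\lambda)$, we have
\begin{equation}\label{eq:norm}
\|L_x\|_{P_V}^2=e^{\lambda}\,.
\end{equation}
Conditioning on $X$ shows that $Y$ has the $P_V$-density
\begin{equation}\label{eq:mixture}
f_Y(v)=\int L_x(v)\,dP_X(x)\,,
\end{equation}
which belongs to $L_2(P_V)$ by \eqref{eq:norm} and Jensen's inequality.

\section{Methodology}\label{sec:method}

\subsection{The estimator}

Fix an orthonormal basis $\{\varphi_j\}_{j\ge1}$ of $L_2([0,1])$, and let $\beta'_{v,j}=\int_0^1\varphi_j\,dv$ denote the associated Wiener integrals. The variables $Z_j=\beta'_{V,j}/\sigma$ are independent $N(0,1)$, and
\begin{equation}\label{eq:shift}
\beta'_{x+V,j}/\sigma=a_j+Z_j\,,\quad\mbox{where}\quad a_j=\langle x',\varphi_j\rangle/\sigma\,,\quad \sum_{j\ge1}a_j^2=\lambda\,.
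\end{equation}
Let $H_0=1,H_1,H_2,\ldots$ be the Hermite polynomials that are orthonormal for the $N(0,1)$ law. They are given by
\begin{equation}\label{eq:gen}
e^{tz-t^2/2}=\sum_{k\ge0}H_k(z)\,t^k/\sqrt{k!}\,.
\end{equation}

For integers $m\ge1$ and $K\ge0$, let ${\cal K}$ be the set of sequences ${\bf k}=(k_1,k_2,\ldots)$ of nonnegative integers such that
$$k_1+\cdots+k_m\le K\qquad\mbox{and}\qquad k_j=0\ \mbox{ for all }j>m\,.$$
It has $\binom{m+K}{K}$ elements. The functions $\Psi_{\bf k}(v)=\prod_{j=1}^mH_{k_j}(\beta'_{v,j}/\sigma)$, ${\bf k}\in{\cal K}$, are orthonormal in $L_2(P_V)$, and we write $\Pi$ for the orthogonal projection onto their span. The estimator in DM's theorem (their weight function being $\omega_K\equiv1$) is
$$\hat f_Y^{[m,K]}=\sum_{{\bf k}\in{\cal K}}\Big\{\frac1n\sum_{i=1}^n\Psi_{\bf k}(Y_i)\Big\}\Psi_{\bf k}\,.$$

\subsection{The truncation error as a Poisson probability}

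The mean of the estimator is $\Pi f_Y$, so its integrated squared bias is $\|f_Y-\Pi f_Y\|_{P_V}^2$. The next lemma evaluates this quantity when $P_X$ is a point mass.

\begin{lem}\label{L:Poisson}
Let ${\bf N}=(N_1,N_2,\ldots)$ be a sequence of independent Poisson variables with means $a_1^2,a_2^2,\ldots$, where the $a_j$'s are as at \eqref{eq:shift}. Then
$$\|L_x-\Pi L_x\|_{P_V}^2=e^{\lambda}\,P({\bf N}\notin{\cal K})\,.$$
\end{lem}

\section{Theoretical properties}\label{sec:theory}

\subsection{Finite sample properties}

We measure the error of an estimator $\hat f$ by ${\cal R}(\hat f,f_Y)=E\|\hat f-f_Y\|_{P_V}^2$. Let $\Gamma_X$ be the second moment operator of $X'$, so that $\langle g,\Gamma_Xh\rangle=E\{\langle X',g\rangle\langle X',h\rangle\}$ for $g,h\in L_2([0,1])$.

\begin{thm}\label{T:finite}
Under Assumptions 1 and 2, for all $n,m\ge1$ and $K\ge0$,
$${\cal R}\big(\hat f_Y^{[m,K]},f_Y\big)\le\frac{e^{\rho K}}n\binom{m+K}K+\frac{e^\rho\rho^{K+1}}{(K+1)!}+\frac{e^\rho}{\sigma^2}\sum_{j>m}\langle\varphi_j,\Gamma_X\varphi_j\rangle\,.$$
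\end{thm}

The first term bounds the variance. The other two correspond to the two ways in which ${\bf N}$ can fall outside ${\cal K}$. The last term involves the trace of the tail of $\Gamma_X$, where DM's finite sample bound has its Hilbert--Schmidt norm. The trace can be larger, but this has no effect on the rate below.

\subsection{Asymptotic properties}

The rate is governed by DM's third assumption.

\medskip
\noindent{\bf Assumption 3}\\
For constants $C_{X,2},C_{X,3},\gamma\in(0,\infty)$ and every integer $m\ge1$,
$$\sum_{j,j'>m}\langle\varphi_j,\Gamma_X\varphi_{j'}\rangle^2\le C_{X,2}\exp(-C_{X,3}m^\gamma)\,.$$

Let ${\cal F}_X$ be the class of laws $P_X$ that satisfy Assumptions 1 to 3, for given constants and the given basis.

\begin{thm}\label{T:rate}
Let $\gamma\in(0,1]$ and $C_M>2\gamma/C_{X,3}$, and take
$$K=\lfloor\gamma(\log n)/\log\log n\rfloor\,,\qquad m=\lfloor(C_M\log n)^{1/\gamma}\rfloor\,.$$
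Then, as $n\to\infty$,
$$\sup_{P_X\in{\cal F}_X}\frac{\log{\cal R}\big(\hat f_Y^{[m,K]},f_Y\big)}{\log n}\ \longrightarrow\ -\gamma\,.$$
\end{thm}

This contains Theorem~4.2 of DM, which asserts that the upper limit is at most $-\gamma$ when $\gamma\in(0,1)$ and $C_M>2/C_{X,3}$.

\section{Proofs}\label{sec:proofs}

\subsection{Side results}

Replacing $z$ by $a+z$ multiplies the left hand side of \eqref{eq:gen} by $e^{ta}$. Comparing the coefficients of $t^k$ gives the addition formula
$$H_k(a+z)=\sum_{i=0}^k\binom ki^{1/2}\frac{a^i}{\sqrt{i!}}\,H_{k-i}(z)\,.$$
For $Z\sim N(0,1)$, orthonormality and $\binom ki\le k^i$ now yield
$$EH_k(a+Z)=\frac{a^k}{\sqrt{k!}}\,,\qquad EH_k^2(a+Z)=\sum_{i=0}^k\binom ki\frac{a^{2i}}{i!}\le e^{ka^2}\,.$$
Multiplying over the independent coordinates at \eqref{eq:shift} we get, for ${\bf k}\in{\cal K}$,
\begin{equation}\label{eq:moments}
E\Psi_{\bf k}(x+V)=\prod_{j=1}^m\frac{a_j^{k_j}}{\sqrt{k_j!}}\,,\qquad E\Psi_{\bf k}^2(x+V)\le e^{\rho K}\,.
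\end{equation}

\subsection{Proof of Lemma~\ref{L:Poisson}}

Let ${\bf k}\in{\cal K}$. Since $L_x$ is the density of $x+V$ and $\sum_ja_j^2=\lambda$, the first part of \eqref{eq:moments} gives
$$\Big(\int\Psi_{\bf k}L_x\,dP_V\Big)^2=\prod_{j=1}^m\frac{a_j^{2k_j}}{k_j!}=e^\lambda\prod_{j\ge1}e^{-a_j^2}\frac{a_j^{2k_j}}{k_j!}=e^\lambda P({\bf N}={\bf k})\,.$$
Hence $\|\Pi L_x\|_{P_V}^2=e^\lambda P({\bf N}\in{\cal K})$. Subtracting this from \eqref{eq:norm} proves the lemma, by Pythagoras' theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:finite}}

The coefficients of $\hat f_Y^{[m,K]}$ are sample means with expectations $\int\Psi_{\bf k}f_Y\,dP_V$. By orthonormality,
\begin{equation}\label{eq:split}
{\cal R}\big(\hat f_Y^{[m,K]},f_Y\big)=\frac1n\sum_{{\bf k}\in{\cal K}}\mbox{var}\{\Psi_{\bf k}(Y)\}+\|f_Y-\Pi f_Y\|_{P_V}^2\,.
\end{equation}
Integrating the second part of \eqref{eq:moments} with respect to $P_X$ shows that each variance is at most $e^{\rho K}$. This gives the first term of the bound.

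By \eqref{eq:mixture} and Fubini's theorem, $f_Y-\Pi f_Y=\int(L_x-\Pi L_x)\,dP_X(x)$. Jensen's inequality and Lemma~\ref{L:Poisson} therefore imply that
\begin{equation}\label{eq:Jensen}
\|f_Y-\Pi f_Y\|_{P_V}^2\le e^\rho\int P({\bf N}\notin{\cal K})\,dP_X(x)\,,
\end{equation}
where the law of ${\bf N}$ depends on $x$. If ${\bf N}\notin{\cal K}$, then $T=N_1+\cdots+N_m$ exceeds $K$, or $N_j\ge1$ for some $j>m$. The variable $T$ is Poisson with some mean $\mu\le\rho$, so that $E\binom T{K+1}=\mu^{K+1}/(K+1)!$. By the union bound and Markov's inequality,
$$P({\bf N}\notin{\cal K})\le E\binom T{K+1}+\sum_{j>m}EN_j\le\frac{\rho^{K+1}}{(K+1)!}+\sum_{j>m}a_j^2\,.$$
Inserting this in \eqref{eq:Jensen} and using $\int a_j^2\,dP_X(x)=\langle\varphi_j,\Gamma_X\varphi_j\rangle/\sigma^2$ gives the other two terms. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:rate}}

None of the $o(1)$ terms below depends on $P_X$. The parameters satisfy $K=o(\log n)$, $K\log K\sim\gamma\log n$ and $K\log m\sim\log n$. As $(K/e)^K\le K!\le K^K$, it follows that
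$$K!=n^{\gamma+o(1)}\,,\qquad m^K=n^{1+o(1)}\,,\qquad C^K=n^{o(1)}\ \mbox{ for each fixed }C>0\,.$$
For large $n$ we have $K\le m$, hence $m^K/K!\le\binom{m+K}K\le(2m)^K/K!$, and so
\begin{equation}\label{eq:count}
\frac1n\binom{m+K}K=n^{-\gamma+o(1)}\,.
\end{equation}
Thus the first two terms in Theorem~\ref{T:finite} are both $n^{-\gamma+o(1)}$.

For the third term, keep a single diagonal entry of the sum in Assumption~3 to get $\langle\varphi_{j+1},\Gamma_X\varphi_{j+1}\rangle\le C_{X,2}^{1/2}\exp(-C_{X,3}j^\gamma/2)$ for $j\ge1$. The condition on $C_M$ means that $C_{X,3}/2=\gamma/C_M+\delta$ for some $\delta>0$. Therefore
$$\sum_{j>m}\langle\varphi_j,\Gamma_X\varphi_j\rangle\le C_{X,2}^{1/2}\exp(-\gamma m^\gamma/C_M)\sum_{j\ge1}e^{-\delta j^\gamma}=n^{-\gamma+o(1)}\,,$$
because the series converges and $m^\gamma\sim C_M\log n$. The risk is thus at most $n^{-\gamma+o(1)}$, uniformly over ${\cal F}_X$. This proves DM's theorem.

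For the reverse inequality take $X\equiv0$, whose law belongs to ${\cal F}_X$. Then $Y=V$, and $\mbox{var}\{\Psi_{\bf k}(Y)\}=1$ for every nonzero ${\bf k}\in{\cal K}$. When $K\ge1$ these indices make up at least half of ${\cal K}$, so by \eqref{eq:split} and \eqref{eq:count} the risk is at least $n^{-\gamma+o(1)}$. \hfill$\square$

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Cameron, R.H. and Martin, W.T. (1944). Transformations of Wiener integrals under translations. {\it Ann. Math.} {\bf 45}, 386--396.
\item Cameron, R.H. and Martin, W.T. (1947). The orthogonal development of non-linear functionals in series of Fourier--Hermite functionals. {\it Ann. Math.} {\bf 48}, 385--392.
\item Dabo-Niang, S. (2004). Density estimation by orthogonal series in an infinite dimensional space: application to processes of diffusion type I. {\it J. Nonparametr. Stat.} {\bf 16}, 171--186.
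\item Delaigle, A. and Meister, A. (2021). Nonparametric density estimation for intentionally corrupted functional data. {\it Statist. Sinica} {\bf 31}, 1915--1934. arXiv:1912.07879.
\item Diakonikolas, I. and Kane, D.M. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.
\item Diaz-Lozano, P. and Di Nunno, G. (2025). An Euler scheme for BSDEs via the Wiener chaos decomposition. arXiv:2512.16418.
\item Glauber, R.J. (1963). Coherent and incoherent states of the radiation field. {\it Phys. Rev.} {\bf 131}, 2766--2788.
\item Hall, R., Rinaldo, A. and Wasserman, L. (2013). Differential privacy for functions and functional data. {\it J. Mach. Learn. Res.} {\bf 14}, 703--727.
\item Huschto, T., Podolskij, M. and Sager, S. (2019). The asymptotic error of chaos expansion approximations for stochastic differential equations. arXiv:1906.01209.
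\item Kunisky, D., Wein, A.S. and Bandeira, A.S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.
\item Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. {\it Ann. Statist.} {\bf 48}, 1981--2007.
\end{list}}

\end{document}
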